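\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dd}{\partial\bar\partial}

\begin{document}
\title{\bf Asymptotically Einstein Bergman metrics and a sharp form of
Cheng's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smoothly bounded strongly pseudoconvex domain in $\C^n$,
$n\ge2$, is biholomorphic to the ball as soon as the scalar curvature of its
Bergman metric is $-n+o(\delta^{n+2})$, where $\delta$ is the distance to the
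boundary. In every dimension this fails with $O(\delta^{n+2})$ in place of
$o(\delta^{n+2})$. For the Ricci tensor the result extends to a class of weakly
pseudoconvex domains containing all those of finite type. The main tool is a
meromorphic continuation of the Bergman kernel of a ball quotient to points
outside the ball.
\end{abstract}

\section{Introduction}

A smoothly bounded pseudoconvex domain carries two canonical complete K\"ahler
metrics, the Bergman metric and the Einstein metric of Cheng and Yau \cite{CY}.
Cheng \cite{Ch} conjectured that the ball is the only strongly pseudoconvex
domain on which they agree. This was proved in dimension two by Fu--Wong
\cite{FW} and Nemirovski--Shafikov \cite{NS1}, and in all dimensions by
Huang--Xiao \cite{HX}. Strong pseudoconvexity was then relaxed by Savale--Xiao
\cite{SX} and Hsiao--Huang--Li \cite{HHL}, and Hsiao--Huang--Li--Shao
\cite{HHLS} have recently treated all smoothly bounded pseudoconvex domains.
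By work of Sha \cite{Sh}, Li--Liu \cite{LL} and Ebenfelt--Ganguly \cite{EG},
the Einstein condition may be replaced by constancy of the scalar curvature.

All these results assume that a curvature equation holds exactly. We show that
it suffices for the equation to hold to a finite order at the boundary, and we
determine that order.

Throughout, $n\ge2$, smooth means $C^\infty$, and $\delta$ is the Euclidean
distance to $\partial\Omega$. We write $K$ for the Bergman kernel of $\Omega$ on
the diagonal, $g=\dd\log K$, $\Ric=-\dd\log\det g$ and $S=\mathrm{tr}_g\Ric$.
Norms and eigenvalues of $\Ric+g$ are taken with respect to $g$. On the unit
ball $\B^n$ one has $\Ric=-g$ and $S=-n$.

\begin{theorem}\label{thm1}
A smoothly bounded strongly pseudoconvex domain $\Omega\subset\C^n$ is
biholomorphic to the ball if and only if
\[
S+n=o(\delta^{n+2})\quad\text{as }\delta\to0 .
\]
More precisely, if $\Omega$ is not biholomorphic to the ball, there are
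$p\in\partial\Omega$ and $c>0$ such that, at every point of $\Omega$ near $p$,
we have $|S+n|\ge c\delta^{n+2}$, and $\Ric+g$ has an eigenvalue
$\ge c\delta^{n+2}$ and an eigenvalue $\le-c\delta^{n+2}$.
\end{theorem}

Thus either of the bounds $\Ric\ge-(1+o(\delta^{n+2}))g$ and
$\Ric\le-(1+o(\delta^{n+2}))g$ characterizes the ball. Since $\det g$ is
comparable to $\delta^{-n-1}$, so does the biholomorphically invariant condition
\[
\int_\Omega|S+n|^{\frac n{n+2}}\,dV_g<\infty .
\]

The proof is carried out in terms of the Bergman invariant
$\cB_\Omega=\det g/K$, whose value on the ball is $b_n=(n+1)^n\pi^n/n!$. Put
$\Phi=\log(\cB_\Omega/b_n)$, so that
\begin{equation}\label{ric}
\Ric+g=-\dd\Phi .
\end{equation}
As in \cite{FW,HX}, Fefferman's expansion reduces the problem to the case of a
spherical boundary, that is, one locally CR equivalent to the sphere. At this
stage the proofs in \cite{NS1,HX} invoke the uniqueness of the complete Einstein
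metric, and for that they need the equation on all of $\Omega$. Local boundary
invariants can give nothing more, since they are those of the ball. We show
instead that the first coefficient of $\Phi$ that is not locally determined
detects the fundamental group.

\begin{theorem}\label{thm2}
Let $\Omega\subset\C^n$ be a smoothly bounded strongly pseudoconvex domain with
spherical boundary. Then $|\Ric+g|=O(\delta^{n+2})$, and
\[
\Phi=\beta\,\delta^{n+2}+O(\delta^{n+3})
\]
for some $\beta\in C^\infty(\overline\Omega)$. If $\Omega$ is not biholomorphic
to the ball, then $\beta\ne0$ almost everywhere on $\partial\Omega$.
\end{theorem}

Such a domain is a quotient $\B^n/\Gamma$. For finite groups the Bergman kernel
of a quotient is a finite sum over $\Gamma$, and the Einstein equation for
finite quotients is studied in \cite{HL,EXX,GS}. Our groups are infinite, and
we do not know that the corresponding series converges. We prove that the
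kernel nevertheless continues meromorphically beyond the ball, with exactly the
poles that the series predicts. A recurrence argument then shows that one of
these poles is met by the analytic continuation of $\beta$.

Theorem \ref{thm2} and the following example of Burns--Shnider \cite{BS} show
that the order in Theorem \ref{thm1} is optimal in every dimension, and so is
the exponent $n/(n+2)$ above.

\begin{example}
Write $z=(z',z_n)\in\C^{n-1}\times\C$ and let
\[
\Omega=\{|z'|^2<\sin\log|z_n|,\ 1<|z_n|<e^\pi\}.
\]
The branches of $z\mapsto(z_n^{i/2}z',z_n^{i})$ are local biholomorphisms taking
$\Omega$ into $\{\mathrm{Im}\,\zeta_n>|\zeta'|^2\}$ and boundary to boundary.
Hence $\partial\Omega$ is spherical and $|\Ric+g|=O(\delta^{n+2})$. But $\Omega$
is not simply connected.
\end{example}

In the last part of the paper we allow weakly pseudoconvex points. Set
\[
\tau(\delta)=\delta^2\quad(n\ge3),\qquad
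\tau(\delta)=\delta^4\log(1/\delta)\quad(n=2).
\]

\begin{theorem}\label{thm3}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain. Assume either
that $\Omega$ is of finite D'Angelo type, or that
\begin{equation}\label{inf}
\inf_\Omega\cB_\Omega>b_1b_{n-1}.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $|\Ric+g|=o(\tau(\delta))$;
\item[(ii)] $|\Ric+g|=O(\delta^{n+2})$;
\item[(iii)] $\partial\Omega$ is strongly pseudoconvex and spherical.
\end{enumerate}
Moreover, $\Omega$ is biholomorphic to the ball if and only if
$|\Ric+g|=o(\delta^{n+2})$.
\end{theorem}

An Einstein Bergman metric on such a domain has
$\cB_\Omega\equiv b_n>b_1b_{n-1}$. So Theorem \ref{thm3} contains the
characterization of the ball in \cite{HHLS}. It is not a new proof of that
result, since we use \cite{HHL,HHLS} to handle weakly pseudoconvex points. We
have not removed (\ref{inf}) for domains of infinite type, though we expect it
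to be superfluous: by Lemma \ref{limit}, condition (i) alone gives this bound
outside a compact subset of $\Omega$. Theorems \ref{thm1} and \ref{thm2} involve
no such assumption.

\section{Proof of Theorem \ref{thm1}}

Let $p$ be a strongly pseudoconvex boundary point of a smoothly bounded
pseudoconvex domain $\Omega$. We work near $p$. Let
$J(u)=u^{n+1}\det(-\dd\log u)$, and let $r$ be a Fefferman defining function:
$r>0$ in $\Omega$ and $J(r)=1+O(r^{n+1})$ \cite{Fe2}. Up to a function smooth
to the boundary, $K$ agrees near $p$ with the kernel of a strongly pseudoconvex
domain having the same boundary near $p$ (\cite{E1}, \cite[Theorem 1.3]{HHL}).
So Fefferman's expansion \cite{Fe1} holds:
\[
K=\frac{n!}{\pi^n}\left(\varphi\,r^{-n-1}+\psi\log r\right),
\]
with $\varphi,\psi$ smooth up to the boundary. We use the following known
descriptions of the first coefficients.

\begin{itemize}
\item If $n\ge3$, then $\varphi=1+ar^2$ with $a$ smooth. At the origin of Moser
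normal coordinates, $a$ is a nonzero multiple of $\|A^0_{2\bar2}\|^2$
(\cite{C,G1}; see \cite[Proposition 2.1]{HX}).
\item If $n=2$, the equation $J(u)=1$ has a formal solution
$u\sim r\sum_{k\ge0}\eta_k(r^3\log r)^k$ with smooth $\eta_k$ and
$\eta_0=1+O(r^3)$ \cite{G2}. One has $\varphi=1+O(r^3)$ and $\psi=-3\eta_1+ar$
with $a$ smooth. At the origin of normal coordinates, $a$ is a nonzero multiple
of $|A^0_{2\bar4}|^2$ \cite{G1,HKN}.
\end{itemize}
In both cases the boundary zeros of $a$ are the CR umbilical points. An open
piece of the boundary consisting of umbilical points is spherical \cite{CM}.

Let $\cO_s$ be the class of functions that are $O(r^s)$ and remain so after
applying any number of smooth vector fields tangent to $\partial\Omega$. Put
$g_0=-\dd\log r$ and $\theta=\partial\log r\otimes\bar\partial\log r$. Choose a
smooth $(1,0)$-frame with $L_jr=0$ for $j<n$ and $L_nr=1$. We say that a tensor
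is in $\cO_s$ if its components in the frame
$\sqrt r L_1,\dots,\sqrt r L_{n-1},rL_n$ are. In this frame the matrix of $g_0$
and its inverse are in $\cO_0$, the operator $\dd$ preserves $\cO_s$, and
$g=(n+1)g_0+\cO_1$. For smooth $f$ and $k>0$, differentiation gives
\begin{equation}\label{hess}
\begin{aligned}
\dd(fr^k)&=kfr^k(k\theta-g_0)+\cO_{k+1/2},\\
\dd(fr^k\log r)&=kfr^k\log r\,(k\theta-g_0)+\cO_k .
\end{aligned}
\end{equation}
Relative to $g_0$, the eigenvalues of $k\theta-g_0$ tend to $k-1,-1,\dots,-1$ at
the boundary, and their sum tends to $k-n$. Put
$\Delta_0=\mathrm{tr}_{g_0}\dd$. In Euclidean coordinates $g_0^{i\bar j}/r$ and
$g_0^{i\bar j}r_{\bar j}/r^2$ are smooth up to the boundary, so
\begin{equation}\label{lap}
\Delta_0(fr^k)=k(k-n)fr^k+\cO_{k+1}.
\end{equation}
Finally, if $K=\frac{n!}{\pi^n}u^{-n-1}e^v$ and $g_u=-\dd\log u$, then
$g=(n+1)g_u+\dd v$, and therefore
\begin{equation}\label{basic}
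\Phi=\log J(u)+\log\det\Big(I+\frac1{n+1}g_u^{-1}\dd v\Big)-v .
\end{equation}

Expansions of $\Phi$ of the following kind appear in \cite{E2,EG}. We need the
leading term.

\begin{proposition}\label{local}
The function $\Phi$ tends to $0$ at $p$. If $p$ is not umbilical, then near $p$
we have $|S+n|\ge c\tau(\delta)$ for some $c>0$, and $\Ric+g$ has eigenvalues of
both signs with modulus at least $c\tau(\delta)$.
\end{proposition}

\begin{proof}
For $n\ge3$ take $u=r$. Then $v=ar^2+\cO_3$, and (\ref{lap}) and (\ref{basic})
give
\[
\Phi=\Big(\frac{2(2-n)}{n+1}-1\Big)ar^2+\cO_3=-\frac{3(n-1)}{n+1}\,ar^2+\cO_3 .
\]
For $n=2$ let $u$ be a truncation of the formal solution with $J(u)=1+\cO_5$.
Then $g_u=g_0+\cO_2$, and for some smooth $f$,
\[
v=3\log\frac ur+\log(\varphi+\psi r^3\log r)=fr^3+ar^4\log r+\cO_5 .
\]
Hence $\Phi=(\frac13\Delta_0-1)v+\cO_5$. By (\ref{lap}) the term $fr^3$
contributes an element of $\cO_4$. By (\ref{hess}) we obtain
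\[
\Phi=\tfrac53\,ar^4\log r+\cO_4 .
\]
Now apply (\ref{ric}) and (\ref{hess}), with $k=2$ if $n\ge3$ and $k=4$ if
$n=2$. In both cases $k>1$ and $k\ne n$, which gives the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\Omega$ is biholomorphic to the ball, then $S=-n$. Suppose it is not. If
some boundary point is not umbilical, Proposition \ref{local} applies, and
$\tau(\delta)\ge\delta^{n+2}$ for small $\delta$. Otherwise $\partial\Omega$ is
spherical. We prove Theorem \ref{thm2} in the next section, with remainder in
$\cO_{n+3}$. Choose $p\in\partial\Omega$ with $\beta(p)\ne0$, and apply
(\ref{ric}) and (\ref{hess}) with $k=n+2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $\Omega$ have spherical boundary. By \cite[Theorem 1.3 and \S3.3]{HX} (see
also \cite{NS2}), $\Omega$ carries a complete K\"ahler metric locally isometric
to that of $\B^n$. Moreover, each boundary point has a neighborhood $N$ in
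$\overline\Omega$ with a diffeomorphism onto a relatively open subset of
$\overline{\B^n}$ which is a holomorphic isometry on $N\cap\Omega$.

Let $\pi:\B^n\to\Omega$ be the resulting universal covering, with deck group
$\Gamma$. Take $N\cap\Omega$ connected and simply connected. Local holomorphic
isometries of $\B^n$ are restrictions of automorphisms. Hence every branch of
$\pi^{-1}$ on $N\cap\Omega$ extends to a diffeomorphism of $N$ onto a relatively
open subset of $\overline{\B^n}$, which we call a \emph{sheet}. Let $\Lambda$ be
the set of points of $\partial\B^n$ lying in no sheet. It is compact and
$\Gamma$-invariant. The next lemma records the standard fact that $\Gamma$ is
convex cocompact.

\begin{lemma}\label{group}
\begin{enumerate}
\item[(1)] If $C\subset\overline{\B^n}\setminus\Lambda$ is compact, then $\pi$
has bounded multiplicity on $C\cap\B^n$. If $C'\subset\B^n$ is compact, then
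$\gamma C'$ meets $C$ for only finitely many $\gamma\in\Gamma$.
\item[(2)] If $\Gamma$ is nontrivial, then $\Lambda\neq\emptyset$.
\item[(3)] A geodesic ray ending at a point of $\Lambda$ has relatively compact
image in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows on covering $C$ by finitely many sheets and small
balls. A sheet contains at most one point of each orbit in $\B^n$, so orbits
accumulate only on $\Lambda$. Sequences at bounded hyperbolic distance have the
same limits on the sphere, and the rest of (1) follows. A finite group of
automorphisms has a fixed point in $\B^n$, so a nontrivial $\Gamma$ is infinite.
This gives (2).

Let $c$ be a ray ending at $\lambda\in\Lambda$. If (3) fails, there are $s_j\ge0$
and $\gamma_j\in\Gamma$ with $\gamma_jc(s_j)\to\xi\in\partial\B^n\setminus\Lambda$.
Along a subsequence, the endpoints $\gamma_jc(0)$ and $\gamma_j\lambda$ of the
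rays $\gamma_jc$ converge to points of $\B^n\cup\Lambda$. Geodesics of $\B^n$
with convergent endpoints can accumulate on the sphere only at the limits of
those endpoints. This is a contradiction.
\end{proof}

From now on we replace $\B^n$ by the Siegel domain $\cH=\{\rho(z)>0\}$, where
\[
\rho(z,w)=\tfrac12(z_n+\bar w_n)-\langle z',w'\rangle,\qquad\rho(z)=\rho(z,z).
\]
We always arrange that $\infty\notin\Lambda$, so that $\Lambda$ is a compact
subset of $\C^n$. The Bergman kernel of $\cH$ is $K_\cH=c_n\rho(z,w)^{-n-1}$
with $c_n=n!/(4\pi^n)$. For all $z,w\in\C^n$,
\begin{equation}\label{polar}
2\,\re\rho(z,w)=\rho(z)+\rho(w)+|z'-w'|^2 .
\end{equation}
Thus the hyperplane $H_w=\{z:\rho(z,w)=0\}$ meets $\cH$ exactly when
$\rho(w)<0$, and $H_w\cap\overline\cH$ is a graph over the ball
$|z'-w'|^2\le-\rho(w)$.

We identify a function $f$ with the form $f\,dz_1\wedge\dots\wedge dz_n$, so
that $\gamma^*f=(f\circ\gamma)\det\gamma'$. Let
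\[
\widetilde K(z,w)=\det\pi'(z)\,K_\Omega(\pi z,\pi w)\,\overline{\det\pi'(w)} .
\]

\subsection{Meromorphic continuation of the Bergman kernel}

In this subsection we assume that $R>0$ satisfies
\begin{equation}\label{adm}
|z'|>R\quad\text{for all }z\in\Lambda .
\end{equation}
Define
\[
D=\{z\in\cH:|z'|<R\},\qquad
U=\{w:|w'|<R,\ \re w_n>2R|w'|-R^2\}.
\]
The last inequality is equivalent to $-\rho(w)<(R-|w'|)^2$. So $U$ is a convex
domain containing $D$, and $H_w\cap\overline\cH\subset\{|z'|<R\}$ for $w\in U$.
Write $k_w=c_n\rho(\cdot,w)^{-n-1}$ for any $w\in\C^n$.

\begin{lemma}\label{cyl}
The map $w\mapsto G_w=K_D(\cdot,w)-k_w$ extends from $D$ to an antiholomorphic
map of $U$ into the Bergman space $A^2(D)$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem in $z_n$, the elements of $A^2(D)$ are the
functions $f=\int_0^\infty e^{-tz_n/2}\hat f(z',t)\,dt$ with $\hat f$
holomorphic in $z'$ and
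\[
\|f\|^2=4\pi\int_0^\infty\!\!\int_{|z'|<R}|\hat f(z',t)|^2e^{-t|z'|^2}\,
dV(z')\frac{dt}t<\infty .
\]
Put $x=tR^2$ and $m=k+n-1$. For a homogeneous polynomial of degree $k$ in $z'$,
the fraction of its squared norm with weight $e^{-t|z'|^2}$ that lies in
$|z'|<R$ is $p_m=e^{-x}\sum_{j\ge m}x^j/j!$. Therefore
\[
K_D(z,w)=\frac1{4\pi^n}\int_0^\infty t^ne^{-t(z_n+\bar w_n)/2}
\sum_{k\ge0}\frac{(t\langle z',w'\rangle)^k}{k!}\,\frac1{p_m}\,dt .
\]
The same formula gives $k_w$ when $1/p_m$ is replaced by $1$, and $G_w$ when it
is replaced by $(1-p_m)/p_m$. Hence
\begin{equation}\label{norm}
\|G_w\|^2=\frac1{4\pi^n}\int_0^\infty t^ne^{-t\re w_n}
\sum_{k\ge0}\frac{(t|w'|^2)^k}{k!}\,\frac{(1-p_m)^2}{p_m}\,dt .
\end{equation}
It suffices to show that (\ref{norm}) converges locally uniformly on $U$.

Given $w\in U$, choose $\sigma$ with $|w'|/R<\sigma<1$ and
$\re w_n>(2\sigma-1)R^2$. We have
\[
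1-p_m=e^{-x}\sum_{j<m}\frac{x^j}{j!}\le\sigma^{-m}e^{(\sigma-1)x},
\qquad p_m\ge e^{-x}\frac{x^m}{m!}.
\]
So the sum in (\ref{norm}) is at most
\[
(\sigma^2x)^{1-n}e^{(2\sigma-1)x}
\sum_{k\ge0}\frac{(k+n-1)!}{k!}\Big(\frac{|w'|}{\sigma R}\Big)^{2k}
\le Ct^{1-n}e^{(2\sigma-1)R^2t}.
\]
This gives convergence, uniformly near $w$.
\end{proof}

\begin{proposition}\label{mero}
The function $\widetilde K$ extends from $\cH\times D$ to a meromorphic function
of $(z,\bar w)$ on $\cH\times U$. The sets
$Z_\gamma=\{(z,w):\rho(\gamma z,w)=0\}$, $\gamma\in\Gamma$, form a locally finite
family in $\cH\times U$. Near any point, the extension differs by a holomorphic
function from $\sum(\gamma^*k_w)(z)$, the sum being over those $\gamma$ for
which $Z_\gamma$ contains the point.
\end{proposition}

\begin{proof}
By (\ref{adm}), the closure of $D$, including $\infty$, misses $\Lambda$. By
Lemma \ref{group}, $\pi^*:L^2(\Omega)\to L^2(D)$ is bounded. Its adjoint $\pi_*$
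is summation of forms over the fibers of $\pi$. Thus
$\pi^*\pi_*f=\sum_\gamma\gamma^*f$ on $\cH$, where $f$ is extended by zero
outside $D$. Let $\Pi$ be the Bergman projection of $\Omega$. For $w\in D$ and
$f\in A^2(\Omega)$ we have $(f,\pi_*K_D(\cdot,w))=(\pi^*f)(w)$. Hence
\begin{equation}\label{proj}
\widetilde K(\cdot,w)=\pi^*\Pi\pi_*K_D(\cdot,w)\quad\text{on }\cH .
\end{equation}

Fix a convex domain $U'\Subset U$ meeting $D$. The sets $H_w\cap\overline\cH$,
$w\in\overline{U'}$, lie in one compact subset of $\{|z'|<R\}\subset\C^n$.
Choose $\chi\in C_c^\infty(\{|z'|<R\})$ equal to $1$ near that subset. Then
\[
(1-\chi)k_w\in L^2(D),\qquad
\pi_*(\bar\partial\chi\wedge k_w)\in L^2_{(n,1)}(\Omega)
\]
depend antiholomorphically on $w\in U'$. For the first, note that
$k_w=O(|z_n|^{-n-1})$ at infinity in $D$. For the second, note that $\pi$ is a
local diffeomorphism up to the boundary on the compact set
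$\mathrm{supp}\,\chi\cap\overline\cH$.

Let $T$ be the minimal solution operator for $\bar\partial$ on $\Omega$, extended
by zero on the orthogonal complement of the closed forms. It is bounded in $L^2$
by H\"ormander's theorem, and $\Pi=I-T\bar\partial$ on the domain of
$\bar\partial$. Insert $K_D(\cdot,w)=\chi k_w+(1-\chi)k_w+G_w$ in (\ref{proj}).
For $w\in U'\cap D$ we get
\begin{gather*}
\widetilde K(\cdot,w)=\sum_{\gamma\in\Gamma}\gamma^*(\chi k_w)+\pi^*E_w,\\
E_w=\Pi\pi_*\big((1-\chi)k_w+G_w\big)-T\pi_*(\bar\partial\chi\wedge k_w).
\end{gather*}
By Lemma \ref{cyl}, $E_w\in L^2(\Omega)$ is defined and antiholomorphic on all
of $U'$.

Let $V\Subset\cH$ be a ball, and let $F$ be the finite set of $\gamma$ for which
$\gamma V$ meets $\mathrm{supp}\,\chi$. It contains every $\gamma$ for which
$Z_\gamma$ meets $V\times U'$. On $V$,
\[
\widetilde K(\cdot,w)-\sum_{\gamma\in F}\gamma^*k_w
=\pi^*E_w-\sum_{\gamma\in F}\gamma^*\big((1-\chi)k_w\big).
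\]
The right side is an antiholomorphic map $U'\to L^2(V)$. It takes values in the
closed subspace $A^2(V)$ for $w\in U'\cap D$, and therefore for all $w\in U'$.
So it is holomorphic in $(z,\bar w)$ on $V\times U'$. Since $V$ and $U'$ are
arbitrary, the proposition follows.
\end{proof}

\subsection{The coefficient of order $n+2$}

Still assuming (\ref{adm}), define $h$ on $\cH\times U$ by
\[
\widetilde K(z,w)=c_n\big(\rho(z,w)^{-n-1}+h(z,w)\big).
\]
Its poles lie on the sets $Z_\gamma$ with $\gamma\ne1$.

\begin{lemma}\label{anal}
These sets stay away from $(0,0)$, and $h$ extends holomorphically in
$(z,\bar w)$ to a neighborhood of $(0,0)$ in $\C^n\times\C^n$.
\end{lemma}

\begin{proof}
Let $V\subset U$ be a polydisc of radius $2b$ about $0$. By (\ref{polar}), if
$b$ is small, one sheet contains $V\cap\cH$ and all the sets $H_w\cap\cH$,
$w\in V$. Then $\gamma z\notin H_w$ for $z\in V\cap\cH$, $w\in V$ and
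$\gamma\neq1$. So $h$ is holomorphic in $(z,\bar w)$ on $(V\cap\cH)\times V$.

For small $\epsilon>0$, the closed polydisc of radius $\epsilon/2$ about
$q=(0,\epsilon)$ lies in $V\cap\cH$. By Cauchy's estimates, the Taylor
coefficients of $h$ at $(q,q)$ satisfy
$|h_{\mu\nu}|\le C_\epsilon(\epsilon/2)^{-|\mu|}b^{-|\nu|}$. Since
$h_{\mu\nu}=\overline{h_{\nu\mu}}$, the same holds with $\mu$ and $\nu$
exchanged. Taking the geometric mean, we see that the series converges on the
polydisc of radius $\sqrt{\epsilon b/2}$. This radius exceeds $\epsilon$ when
$\epsilon$ is small.
\end{proof}

The metric $g_0=-\dd\log\rho$ has the orthonormal frame
$\sqrt\rho\,(\partial_{z_j}+2\bar z_j\partial_{z_n})$ $(j<n)$,
$2\rho\,\partial_{z_n}$. From this one finds $\Delta_0\rho^k=k(k-n)\rho^k$ and,
on the diagonal $w=z$,
\[
(\Delta_0-n-1)(\rho^{n+1}h)=\rho^{n+2}Ph,
\]
where
\[
P=\sum_{j<n}\partial_{z_j}\partial_{\bar w_j}
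+2\Big(n+1+\sum_{j\le n}z_j\partial_{z_j}\Big)\partial_{\bar w_n}
+2\Big(n+1+\sum_{j\le n}\bar w_j\partial_{\bar w_j}\Big)\partial_{z_n}.
\]
Apply (\ref{basic}) to $\widetilde K$, with $u=4^{1/(n+1)}\rho$ and
$v=\log(1+\rho^{n+1}h)$. Since $J(u)=1$, we obtain near $0$
\begin{equation}\label{coef}
\Phi\circ\pi=\frac{\rho^{n+2}}{n+1}\,(Ph)(z,z)+\cO_{2n+2}.
\end{equation}

This applies at every $\xi\in\partial\B^n\setminus\Lambda$. Indeed, a complex
line through $\xi$ that is nearly tangent to the sphere cuts it in a small
circle missing $\Lambda$. Send $\xi$ to $0$ and another point of the circle to
$\infty$. The line becomes $\{z'=0\}$, so (\ref{adm}) holds for small $R$.

It follows that $\Phi=\beta\delta^{n+2}+\cO_{n+3}$ with $\beta$ smooth, and that
$|\Ric+g|=O(\delta^{n+2})$. Moreover $\beta|_{\partial\Omega}$ is locally a
positive function times a function that is real analytic in a chart of the
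sphere. The boundary of a smoothly bounded pseudoconvex domain in $\C^n$,
$n\ge2$, is connected. So $\beta|_{\partial\Omega}$ either vanishes identically
or is nonzero almost everywhere. It remains to exclude the first alternative
when $\Gamma$ is nontrivial.

\subsection{A hyperplane through two points of an orbit}

For $z,w\in\C^n$ put $Z=(1,z)$ and $W=(1,w)$. Then $\rho(z,w)=[Z,W]$, where
\[
[Z,W]=\tfrac12(Z_n\overline{W_0}+Z_0\overline{W_n})
-\sum_{0<j<n}Z_j\overline{W_j}.
\]
Each automorphism $\gamma$ of $\cH$ is given by a matrix $A$ of determinant one
preserving this form. Since $\det\gamma'(z)=(AZ)_0^{-n-1}$,
\begin{equation}\label{term}
(\gamma^*k_w)(z)=c_n[AZ,W]^{-n-1}.
\end{equation}
Recall that $\gamma$ is \emph{loxodromic} if $A$ has an eigenvalue of modulus
greater than $1$. Then $A$ has one such eigenvalue, one of modulus less than
$1$, and $n-1$ of modulus $1$, counted with multiplicity.

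\begin{lemma}\label{plane}
Suppose $\Gamma$ is nontrivial. There are a loxodromic $\gamma\in\Gamma$ and
points $y\in\cH$, $w\in\C^n$ such that $H_w$ contains $y$ and $\gamma y$, and
$|z'-w'|^2>-\rho(w)$ for all $z\in\Lambda$.
\end{lemma}

\begin{proof}
Choose a point of $\Lambda$ at which $\re z_1$ is largest, and move it to $0$ by
a Heisenberg translation. Such translations preserve $\rho(z,w)$ and $z'-w'$.
Now $0\in\Lambda\subset\{\re z_1\le0\}$. The last condition of the lemma will
hold if
\begin{equation}\label{half}
\re w_1>0,\qquad-\rho(w)<(\re w_1)^2 .
\end{equation}

Let $d_t(z)=(tz',t^2z_n)$. The points $d_t(0,1)$, $0<t\le1$, form a geodesic ray
ending at $0$. By Lemma \ref{group}(3) there are $t_j\to0$ and
$\sigma_j\in\Gamma$ such that $\sigma_jd_{t_j}$ converges in
$\mathrm{Aut}(\cH)$. Passing to a subsequence, we may assume that
$\epsilon_j=t_{j+1}/t_j\to0$. Put
\[
\gamma_j=\sigma_{j+1}^{-1}\sigma_j\in\Gamma,\qquad
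u_j=(\sigma_{j+1}d_{t_{j+1}})^{-1}\sigma_jd_{t_j}.
\]
Then $u_j$ tends to the identity, and
\[
\phi_j:=d_{t_j}^{-1}\gamma_jd_{t_j}=d_{\epsilon_j}u_j .
\]
The matrix of $\phi_j$ is $\mathrm{diag}(\epsilon_j^{-1},1,\dots,1,\epsilon_j)$
times a matrix tending to $I$. Its trace tends to infinity, so $\gamma_j$ is
loxodromic for large $j$. As (\ref{half}) is invariant under dilations, it is
enough to find, for one large $j$, a point $y\in\cH$ and a point $w$ satisfying
(\ref{half}) with $y,\phi_j(y)\in H_w$.

Let $e_1=(1,0,\dots,0)\in\C^{n-1}$. The points $y=(\frac32e_1,\zeta)$ with
$|\zeta-3|\le\frac12$ form a compact subset of the open, dilation invariant set
\[
\mathcal C=\{z:\re z_1>0,\ 0<\rho(z)<(\re z_1)^2\}.
\]
So $x=\phi_j(y)$ lies in $\mathcal C$ for large $j$, and tends to $0$ uniformly
in $\zeta$. The function $\zeta\mapsto x_n+2\langle y'-x',x'+e_1\rangle$
therefore tends uniformly to $3$. For large $j$ it has a fixed point in the
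disc, by Brouwer's theorem. Fix this $\zeta$. Put $w'=x'+e_1$, and determine
$w_n$ by $\rho(x,w)=0$. Then
\[
\rho(y,w)=\tfrac12(y_n-x_n)-\langle y'-x',w'\rangle=0 .
\]
By (\ref{polar}), and because $x\in\mathcal C$,
\[
-\rho(w)=\rho(x)+1<(\re x_1+1)^2=(\re w_1)^2 .
\]
Thus (\ref{half}) holds.
\end{proof}

The next lemma will prevent poles from cancelling.

\begin{lemma}\label{indep}
Let $A$ be the matrix of a loxodromic automorphism $\gamma$, and $A'$ that of an
automorphism different from $1$ and $\gamma$. Then $Z\wedge AZ\wedge A'Z$ does
not vanish identically.
\end{lemma}

\begin{proof}
Otherwise $A'Z=a(Z)Z+b(Z)AZ$ outside the eigenspaces of $A$, with $a,b$
holomorphic and homogeneous of degree $0$. The eigenspaces have codimension at
least two in $\C^{n+1}$. So $a$ and $b$ are entire, hence constant, and
$A'=aI+bA$. Taking adjoints for $[\cdot,\cdot]$ gives
$(\bar aI+\bar bA^{-1})(aI+bA)=I$, that is,
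\[
\bar ab\,A^2+(|a|^2+|b|^2-1)A+a\bar b\,I=0 .
\]
Since $A$ has at least three distinct eigenvalues, $ab=0$. Thus $A'$ represents
$1$ or $\gamma$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

Suppose that $\Gamma$ is nontrivial and $\beta|_{\partial\Omega}\equiv0$. Let
$\gamma,y,w^0$ be given by Lemma \ref{plane}. After a Heisenberg translation,
$(w^0)'=0$. For $R$ slightly larger than $\sqrt{-\rho(w^0)}$, condition
(\ref{adm}) holds and $w^0\in U$. Consider
\[
X=\{(z,w)\in\cH\times U:\rho(z,w)=0\},\qquad
X^*=X\setminus\bigcup_{\sigma\ne1}Z_\sigma .
\]
The set $X$ is a complex manifold in the variables $(z,\bar w)$. The projection
$(z,w)\mapsto w$ is an open map from $X$, with convex fibers, onto the connected
set
\[
\{|w'|<R,\ 2R|w'|-R^2<\re w_n<|w'|^2\}.
\]
So $X$ is connected. By Lemma \ref{anal}, the points
$((0,\epsilon),(0,-\epsilon))$ lie in $X^*$ for small $\epsilon>0$. Hence $X^*$
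is the complement of a proper analytic subset of $X$, and is connected and
dense.

By (\ref{coef}), the real analytic function $(Ph)(z,z)$ vanishes on
$\partial\cH$ near $0$, so it is divisible by $\rho(z)$. Polarizing, we find
that $Ph=0$ on $X$ near $(0,0)$. By the identity theorem,
\begin{equation}\label{zero}
Ph=0\quad\text{on }X^* .
\end{equation}

We now compute the poles of $Ph$. On functions homogeneous of degree $-n-1$ in
each of $Z$ and $\overline W$, Euler's identity shows that at $Z_0=W_0=1$,
\[
-P=2\partial_{Z_0}\partial_{\overline W_n}+2\partial_{Z_n}\partial_{\overline W_0}
-\sum_{0<j<n}\partial_{Z_j}\partial_{\overline W_j}.
\]
This is the Laplacian of the form $[\cdot,\cdot]$. Consequently
\begin{equation}\label{pole}
P\,[AZ,W]^{-n-1}=\frac{(n+1)\,\mathrm{tr}A}{[AZ,W]^{n+2}}
-\frac{(n+1)(n+2)\,[A^2Z,W]}{[AZ,W]^{n+3}} .
\end{equation}

Let $A$ be the matrix of $\gamma$. The point $(y,w^0)$ lies on $X\cap Z_\gamma$.
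Let $\mathcal A$ consist of $A^2$ and the matrices of the finitely many
$\sigma\in\Gamma\setminus\{1,\gamma\}$ with $(y,w^0)\in Z_\sigma$. By Lemma
\ref{indep} there is $z$, as close to $y$ as we like, such that $Z,AZ,A'Z$ are
linearly independent for every $A'\in\mathcal A$. Since $\gamma$ has no fixed
point in $\cH$, the subspace $\{W:[Z,W]=[AZ,W]=0\}$ depends continuously on $z$.
None of the functions $[A'Z,\cdot]$ vanishes identically on it. So we can choose
$w$ close to $w^0$ with
\[
[Z,W]=[AZ,W]=0,\qquad[A'Z,W]\ne0\quad(A'\in\mathcal A).
\]
This point $(z,w)\in X$ lies on $Z_\gamma$, and on no other $Z_\sigma$ with
$\sigma\ne1$. By Proposition \ref{mero}, (\ref{term}) and (\ref{pole}), the
function $[AZ,W]^{n+3}Ph$ is holomorphic near it, and takes there the value
$-(n+1)(n+2)[A^2Z,W]\ne0$. Since $X^*$ is dense in $X$, this contradicts
(\ref{zero}). Theorem \ref{thm2} is proved. \qed

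\section{Proof of Theorem \ref{thm3}}

At a weakly pseudoconvex point no expansion of $\Phi$ is available. We obtain
its boundary values from a global argument, which needs neither finite type nor
(\ref{inf}).

\begin{lemma}\label{limit}
Let $\Omega\subset\C^n$ be smoothly bounded and pseudoconvex. If
$|\Ric+g|=o(\delta^2)$, then $\cB_\Omega\to b_n$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\Delta=\sum\partial_j\bar\partial_j$, $\kappa=\log K$ and
$\ell=\log(2+1/\delta)$. Then $\kappa$ is subharmonic and $|\kappa|\le C\ell$.
Let $\alpha$ be the form $i\dd\Phi$, extended by zero to $\C^n$. By (\ref{ric}),
its Euclidean norm satisfies $|\alpha|\le o(\delta^2)\Delta\kappa$.

The Poisson--Jensen formula on the ball of radius $\delta(x)/2$ about
$x\in\Omega$ gives
\begin{equation}\label{jensen}
\int_{|y-x|<\delta(x)/4}|x-y|^{2-2n}\Delta\kappa(y)\,dV(y)\le C\ell(x).
\end{equation}
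Let $Q$ be the ball of radius $\delta(x_0)/20$ about $x_0\in\Omega$. For every
$x\in\C^n$,
\[
\int_Q|x-y|^{2-2n}|\alpha(y)|\,dV(y)\le C\int_Q|x-y|^{2-2n}\ell(y)\,dV(y).
\]
Indeed, if $x$ lies in the doubled ball, this follows from (\ref{jensen}) at
$x$. Otherwise $|x-y|$ is comparable to $|x-x_0|$ on $Q$, and it follows from
(\ref{jensen}) at $x_0$. Cover $\Omega$ by such balls with bounded overlap, and
note that $\ell\in L^p(\Omega)$ for all $p<\infty$. We see that $\alpha\in L^1$,
and that the Newtonian potential of $|\alpha|\mathbf 1_{\{\delta<\epsilon\}}$
tends to $0$ uniformly as $\epsilon\to0$. Hence the solution $v$ of
$\Delta v=\sum_j\alpha_{j\bar j}$ that vanishes at infinity is continuous on
$\C^n$.

Next we show that $\alpha$ is closed on $\C^n$. Choose
$\chi_j\in C_c^\infty(\Omega)$ with values in $[0,1]$, equal to $0$ for
$\delta\le2^{-j-1}$ and to $1$ for $\delta\ge2^{-j}$, with
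$|\nabla^k\chi_j|\le C2^{jk}$ for $k\le2$. Let $r$ be a smooth defining function,
positive in $\Omega$. The functions $\Delta(r\chi_j)$ are bounded in $L^1$, so
\[
\int r\chi_j\,\Delta\kappa\,dV=\int\kappa\,\Delta(r\chi_j)\,dV\le Cj .
\]
Thus the nonnegative numbers
$m_j=\int_{2^{-j-1}<\delta<2^{-j}}\delta\,\Delta\kappa\,dV$ have bounded
averages, and are bounded along a subsequence. Along this subsequence,
\[
\|d(\chi_j\alpha)\|_{L^1}=\|d\chi_j\wedge\alpha\|_{L^1}\le o(1)\,m_j\to0 .
\]
So $d\alpha=0$ in the sense of currents.

Closedness gives
$\Delta\alpha_{j\bar k}=\partial_j\bar\partial_k\sum_l\alpha_{l\bar l}$. Hence
the coefficients of $\alpha-i\dd v$ are harmonic on $\C^n$. They vanish at
infinity, so $\alpha=i\dd v$. In particular $v$ is pluriharmonic outside
$\overline\Omega$, and therefore vanishes on every complex line missing
$\overline\Omega$. Since $\C^n\setminus\overline\Omega$ is connected, $v=0$
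there. By continuity $v=0$ on $\partial\Omega$.

Finally, $\Phi-v$ is pluriharmonic in $\Omega$. By Proposition \ref{local} it
tends to $0$ at the boundary near a point of $\partial\Omega$ farthest from the
origin. The maximum principle on small slices parallel to the complex tangent
space at that point shows that $\Phi-v$ vanishes on an open set. Thus $\Phi=v$
on $\Omega$.
\end{proof}

We use three known results on $h$-extendible points, that is, points of finite
type at which the Catlin and D'Angelo multitypes agree. In the first two,
$\Omega$ is smoothly bounded and pseudoconvex.

\begin{itemize}
\item[(A)] Suppose that the strongly pseudoconvex part of $\partial\Omega$ is
spherical and is not all of $\partial\Omega$. Then $\partial\Omega$ has an
$h$-extendible point that is not strongly pseudoconvex, provided that $\Omega$
is of finite type (\cite[Appendix II]{HHL}, see \cite[\S1.1]{HHLS}) or satisfies
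(\ref{inf}) (\cite[Theorem 5]{HHLS}).
\item[(B)] Let $p$ be an $h$-extendible point, $\Omega_0$ its weighted
homogeneous model, and $\Psi_t$ the weighted dilations contracting to $p$ as
$t\to0$. Then $|\det\Psi_t'|^2\,K\circ\Psi_t$ converges locally uniformly on
$\Omega_0$ to $K_{\Omega_0}$, which is positive. This is the scaling result of
Boas--Straube--Yu \cite[proof of Theorem 1]{BSY}; see also \cite{HHL}.
\item[(C)] The Bergman metric of a possibly unbounded pseudoconvex domain is not
Einstein if the domain has a smooth $h$-extendible boundary point that is not
strongly pseudoconvex \cite[Theorem 1.4]{HHL}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm2} shows that (iii) implies (ii), and (ii) clearly implies (i).
Assume (i). By Proposition \ref{local}, every strongly pseudoconvex boundary
point is umbilical. So the strongly pseudoconvex part of $\partial\Omega$ is
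spherical.

Suppose this part is not all of $\partial\Omega$. Let $p$ be the point given by
(A), with model $\Omega_0$. The polarizations of the kernels in (B) are locally
bounded, by the Cauchy--Schwarz inequality. So the convergence in (B) holds with
all derivatives, and $\cB_\Omega\circ\Psi_t\to\cB_{\Omega_0}$. Since
$\tau(\delta)\le\delta^2$ for small $\delta$, Lemma \ref{limit} gives
$\cB_{\Omega_0}\equiv b_n$. By (\ref{ric}), the Bergman metric of $\Omega_0$ is
Einstein. But the origin is an $h$-extendible boundary point of $\Omega_0$ that
is not strongly pseudoconvex. This contradicts (C), and (iii) follows.

If $|\Ric+g|=o(\delta^{n+2})$, then (iii) holds, and Theorem \ref{thm1} shows
that $\Omega$ is biholomorphic to the ball. The converse is clear.
\end{proof}

\end{document}
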